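\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Tex}{T_{\rm ex}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Evolutionary Branching in the Hamilton-Jacobi Limit\\ for Conditional Dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
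We study a population structured by space and by a trait that controls both random and directed movement. Lam, Lou and Perthame described the rare mutation limit for random dispersal under convexity assumptions, which force a single dominant trait. They conjectured that conditional dispersal produces two moving Dirac masses that converge to their equilibrium positions. We prove this on short trait intervals around any nondegenerate branching point, the setting in which the two-point equilibrium is known to exist. For every continuous initial profile, the whole family of solutions converges. The limit splits once, at a finite time, and the two branches separate monotonically and reach equilibrium in finite time. The convergence to this equilibrium is uniform for large times. On an arbitrary trait interval, we obtain the same description until the population leaves a fixed neighborhood of the branching point.
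\end{abstract}

\section{Introduction}

Selection can split a population with one trait into two populations with different traits. This is called evolutionary branching. We prove that it occurs in the rare mutation limit of a reaction-diffusion model for the evolution of dispersal, and we follow the two branches until they reach equilibrium. We first recall what is known without space and for random dispersal.

\subsection{Branching in models without space}

In adaptive dynamics, a population climbs the local selection gradient. It may arrive at a trait where this gradient vanishes and mutants on both sides can invade. The theory of \cite{GKMM} predicts that it then splits. Champagnat and M\'el\'eard \cite{CM} proved this for a stochastic model in which mutants appear one at a time.

In the deterministic approach of \cite{DJMP}, the density concentrates on the zeros of the solution of a constrained Hamilton-Jacobi equation. Branching is visible in the simulations of \cite{DJMP}, and Champagnat and Jabin \cite{CJ} obtained the limit along subsequences for competition through several resources. To pass from subsequences to the whole family, one needs uniqueness for the limit problem. This was proved in \cite{MR,CL} for a single competition variable, a setting in which two traits cannot both invade each other.

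\subsection{Evolution of random dispersal}

In a heterogeneous habitat, the slower of two randomly dispersing species excludes the faster one \cite{Hastings,DHMP}. With a continuum of dispersal rates and small mutations, the steady states concentrate on the smallest rate \cite{PS,LL}. Lam, Lou and Perthame \cite{LLP} treated the time-dependent problem, using the principal Floquet bundle as a corrector. They assumed that the initial profile and the effective Hamiltonian are convex in the trait, and obtained one Dirac mass moving continuously. A numerical method for this regime is given in \cite{HR}.

\subsection{The continuous model for conditional dispersal}

Suppose now that individuals also move along the gradient of a cue $m(x)$. Let $D\subset\R^d$ be a smooth bounded domain, let $I=(a,b)$ be a bounded interval, and set
$$
L_z n=\nabla_x\cdot\big(\alpha(z)\nabla_x n-\beta(z)\,n\nabla m\big).
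$$
This operator always carries the no-flux condition $\alpha(z)\partial_\nu n=\beta(z)n\,\partial_\nu m$ on $\partial D$. We consider
\begin{equation}\label{eq:main}
\begin{cases}
\ep\partial_t n_\ep=L_zn_\ep+n_\ep\big(r(x,z)-\rho_\ep(x,t)\big)+\ep^2\partial_z^2n_\ep&\text{for }x\in D,\ z\in I,\ t>0,\\
\partial_zn_\ep=0&\text{for }x\in D,\ z\in\partial I,\ t>0,\\
\rho_\ep(x,t)=\int_In_\ep(x,z,t)\,dz.
\end{cases}
\end{equation}
The coefficients are defined for all $z\in\R$ and are smooth and bounded with bounded derivatives. The functions $\alpha$ and $r$ have positive lower bounds.

Hao, Lam and Lou \cite{HLL} studied the steady states of this model on short trait intervals; see also the survey \cite{LLL}. Near a branching point, they found that steady states concentrate at both ends of $I$. Dimorphic steady states also occur in two-habitat models \cite{Mirrahimi}. For the evolution problem, it is conjectured in \cite[Section 6.3]{LLP} that there are concentrations at two moving points $\bar z_1(t),\bar z_2(t)$ which converge to their equilibrium positions. Our goal is to prove this, and to describe how the two points arise from one. The equation in \cite{LLP} is written with $r=m$. As in \cite{HLL}, we allow $r$ and $m$ to differ; see Remark~\ref{rem:rm}.

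\subsection{Assumptions and Main Results}

\begin{definition}[Invasion exponent]
For $\rho\in C(\bar D)$ and $z\in\R$, let $s(z;\rho)$ and $\phi(z;\rho)$ be the principal eigenvalue and eigenfunction of
$$
L_z\phi+(r(\cdot,z)-\rho)\phi=s\,\phi,\qquad \phi>0,\qquad \int_D\phi\,dx=1.
$$
Let $\theta_z$ be the unique positive solution of $L_z\theta+(r(\cdot,z)-\theta)\theta=0$, and set $S(y,z)=s(y;\theta_z)$.
\end{definition}

Thus $S(z,z)=0$, and the trait $y$ invades the resident $z$ when $S(y,z)>0$. The exponent $\lambda$ of \cite{LLP} corresponds to $-S$. Subscripts on $S$ denote partial derivatives. We make the following assumptions.

\begin{description}
\item[(H1)] There is $z^*\in I$ such that, at the point $(z^*,z^*)$,
$$
S_1=0,\qquad S_{11}>0,\qquad S_{11}+S_{12}<0.
$$
\item[(H2)] The initial data are positive and continuous, and $K_0^{-1}\le\rho_\ep(\cdot,0)\le K_0$ for some $K_0$. The function $u_\ep=-\ep\log n_\ep$ satisfies $u_\ep(x,z,0)\to V_0(z)$ uniformly as $\ep\to0$, where $V_0\in C(\bar I)$ and $\min V_0=0$.
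\end{description}

Assumption {\bf(H1)} is the usual definition of a nondegenerate branching point. It is verified for a river model in Section~\ref{sec:dis}. In {\bf(H2)} we require neither convexity nor a single zero.

Two traits $z_1<z_2$ compete according to
\begin{equation}\label{eq:two}
\partial_\tau n_i=L_{z_i}n_i+n_i\big(r(\cdot,z_i)-n_1-n_2\big),\qquad i=1,2.
\end{equation}
In Section~\ref{sec:eco} we construct an open interval $I_*\ni z^*$, which does not depend on $I$, with the following property. For $z_1<z_2$ in $I_*$, exactly one nonzero equilibrium $(\Theta_1,\Theta_2)\geq0$ of \eqref{eq:two} is \emph{uninvadable}, in the sense that $s(z_i;\Theta_1+\Theta_2)\le0$ for $i=1,2$. Given a nonempty compact set $\cN\subset I_*$, we take $z_1=\min\cN$ and $z_2=\max\cN$ and define
$$
\mu[\cN]=\Theta_1(x)\delta_{z_1}+\Theta_2(x)\delta_{z_2},\qquad\Theta[\cN]=\Theta_1+\Theta_2 .
$$
If $\cN=\{z\}$, we set $\mu[\cN]=\theta_z(x)\delta_z$ and $\Theta[\cN]=\theta_z$. The limit problem is
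\begin{equation}\label{eq:HJ}
\begin{cases}
\partial_tV+|\partial_zV|^2+s\big(z;\Theta[\cN(t)]\big)=0&\text{for }z\in I,\\
\partial_zV=0&\text{for }z\in\partial I,\\
\min_{\bar I}V(\cdot,t)=0,\qquad\cN(t):=\{z\in\bar I:V(z,t)=0\}\subset I_*,\\
V(\cdot,0)=V_0 .
\end{cases}
\end{equation}
A solution is a continuous function $V$ that satisfies the last two lines and the Lax-Oleinik formula $V(\cdot,t)=\cT_{t',t}V(\cdot,t')$ for $t'<t$. Here
\begin{equation}\label{eq:LO}
\cT_{t',t}W(z)=\min\Big\{W(\gamma(t'))+\int_{t'}^t\Big[\frac{\dot\gamma^2}{4}-g(\gamma(\tau),\tau)\Big]d\tau:\ \gamma\in H^1([t',t];\bar I),\ \gamma(t)=z\Big\},
\end{equation}
with $g(z,t)=s(z;\Theta[\cN(t)])$.

\begin{proposition}[Constrained Hamilton-Jacobi equation]\label{prop:HJ}
Assume {\bf(H1)}. Let $V_0\in C(\bar I)$ satisfy $\min V_0=0$ and $\{V_0=0\}\subset I_*$.
\begin{itemize}
\item[\rm(i)] Problem \eqref{eq:HJ} has a unique maximal solution, defined on an interval $[0,\Tex)$. If $\Tex<\infty$, then $V$ extends continuously to $t=\Tex$ and has a zero outside $I_*$ at that time.
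\item[\rm(ii)] There are a time $T_b\in[0,\Tex]$ and monotone functions $\bar z,\bar z_1,\bar z_2$ such that
$$
\cN(t)=\{\bar z(t)\}\quad\text{for }0<t<T_b,\qquad\cN(t)=\{\bar z_1(t),\bar z_2(t)\}\quad\text{for }T_b<t<\Tex,
$$
except at the jump times of these functions. The distance $|\bar z(t)-z^*|$ is nonincreasing. For $t>T_b$, we have $\bar z_1(t)<\bar z_2(t)$ and these two traits invade each other. The branch $\bar z_1$ decreases strictly until it reaches $a$, and $\bar z_2$ increases strictly until it reaches $b$.
\item[\rm(iii)] Let $y$ be one of $\bar z,\bar z_1,\bar z_2$. For almost every $t$ with $y(t)\in I$ and $\cN(t)\neq\{z^*\}$, there is $\sigma(t)\in(0,\infty)$ such that
\begin{equation}\label{eq:canon}
V(z,t)=\frac{\sigma(t)}2|z-y(t)|^2+o(|z-y(t)|^2),\qquad\dot y(t)=\frac{\partial_zs\big(y(t);\Theta[\cN(t)]\big)}{\sigma(t)} .
\end{equation}
\item[\rm(iv)] If $\bar I\subset I_*$, then $\Tex=\infty$. Moreover, there is $T_*<\infty$, independent of $V_0$, such that $T_b\le T_*$ and $\cN(t)=\{a,b\}$ for all $t>T_*$.
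\end{itemize}
\end{proposition}

We write $\mathcal J$ for the countable set formed by $T_b$ and the jump times. We measure convergence in the norm
$$
\|\mu\|_*=\sup\Big\{\Big\|\int_{\bar I}\chi(z)\,\mu(\cdot,dz)\Big\|_{C(\bar D)}:\ \|\chi\|_{C^1(\bar I)}\le1\Big\}.
$$

\begin{theorem}[Evolutionary branching]\label{thm:main}
Assume {\bf(H1)}--{\bf(H2)} and $\{V_0=0\}\subset I_*$. As $\ep\to0$, we have $u_\ep\to V$ locally uniformly in $\bar D\times\bar I\times[0,\Tex)$. If $t_\ep\to t\in(0,\Tex)\setminus\mathcal J$, then, in the norm $\|\cdot\|_*$,
$$
n_\ep(\cdot,\cdot,t_\ep)\to
\begin{cases}
\theta_{\bar z(t)}(x)\,\delta_{\bar z(t)}&\text{if }t<T_b,\\
\Theta_1(x,t)\,\delta_{\bar z_1(t)}+\Theta_2(x,t)\,\delta_{\bar z_2(t)}&\text{if }t>T_b.
\end{cases}
$$
Here $(\Theta_1,\Theta_2)$ is the unique positive equilibrium of \eqref{eq:two} for the traits $\bar z_1(t),\bar z_2(t)$.
\end{theorem}

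\begin{theorem}[Convergence to the dimorphic equilibrium]\label{thm:long}
Assume {\bf(H1)} and $\bar I\subset I_*$. Let $\mu_\infty=\mu[\{a,b\}]$, which has positive mass at both $a$ and $b$.
\begin{itemize}
\item[\rm(i)] If {\bf(H2)} holds and $T>T_*$, then $\displaystyle\lim_{\ep\to0}\ \sup_{t\ge T}\|n_\ep(\cdot,\cdot,t)-\mu_\infty\|_*=0$.
\item[\rm(ii)] For each $\eta>0$ there is $\ep_0>0$ such that, for $\ep<\ep_0$, every solution of \eqref{eq:main} with continuous, nonnegative, nonzero initial data satisfies $\displaystyle\limsup_{t\to\infty}\|n_\ep(\cdot,\cdot,t)-\mu_\infty\|_*\le\eta$.
\end{itemize}
\end{theorem}

On any trait interval, one mass does split into two masses that move in the interior.

\begin{corollary}\label{cor:split}
Assume {\bf(H1)}. Let $W\in C(\bar I)$ be nonnegative, vanish only at $z^*$, and satisfy $W(z)=o(|z-z^*|^2)$. Let $O\subset I\cap I_*$ be an open neighborhood of $z^*$. There is $t_1>0$ such that, whenever $V_0$ is uniformly close enough to $W$ and has a single zero, different from $z^*$,
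$$
0<T_b<t_1<\Tex\qquad\text{and}\qquad\cN(t)\subset O\quad\text{for }0\le t\le t_1.
$$
\end{corollary}

\begin{remark}
The statements that are global in time require a short trait interval, as do the stationary results of \cite{HLL}. This interval is fixed as $\ep\to0$. On a long interval, we make no claim after $\Tex$.
\end{remark}

\subsection{Biological interpretation}

Three numbers computed from an elliptic eigenvalue problem, $S_1$, $S_{11}$ and $S_{12}$, predict the fate of the full population. Its trait moves toward $z^*$, and it then separates into two dispersal strategies which share the habitat. The separation is irreversible, and no third strategy becomes established. Each branch obeys the canonical equation \eqref{eq:canon} at almost every time. A branch may also jump, because distant traits are present at exponentially small densities and can grow to order one. For the same reason, the split need not occur exactly at $z^*$.

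\subsection{A heuristic presentation of the analytical approach}

As in \cite{LLP}, the Floquet bundle removes the space variable. It leaves a Hamilton-Jacobi equation driven by an averaged growth rate $g(z,t)$. The difficulty is to identify $g$ when $V$ is not convex and the competition among many traits has no known Lyapunov function.

Near a branching point, $g(\cdot,t)$ is strictly convex, even if the environment oscillates. It also vanishes on $\cN(t)$ for almost every $t$. Thus at most two traits are dominant at almost every time, and the fast dynamics reduces to the monotone system \eqref{eq:two}. This closes the equation through the zero set of $V$, as in the nonspatial work \cite{CJ}.

We then label the equilibria by the two zeros $e_1\le e_2$ of their invasion exponent, which is close to a multiple of $(z-e_1)(z-e_2)$. These zeros turn out to be piecewise monotone in time. When $e_1<e_2$, uniqueness follows by adapting the integration by parts of Calvez and Lam \cite{CL}. When $e_1=e_2=z^*$, the two constraints collapse into one. We recover the missing information by comparing optimal paths to second order and using the sign of $S_{12}$.

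\subsection{Organization of the Paper}

Section~\ref{sec:apriori} gives the a priori estimates and the limit along subsequences. Section~\ref{sec:eco} describes the ecological equilibria, and Section~\ref{sec:id} identifies the effective Hamiltonian. The main results are proved in Section~\ref{sec:proofs}, and examples are given in Section~\ref{sec:dis}. The three appendices treat the a priori estimates, the principal bundle and the constrained Hamilton-Jacobi equation. In the proofs we translate the trait so that $z^*=0$.

\section{A priori Estimates and the WKB Limit}\label{sec:apriori}

The next two propositions adapt estimates of \cite{LLP,CantrellLam} to the operator $L_z$. They are proved in Appendices~\ref{app:A} and~\ref{app:B}.

\begin{proposition}\label{prop:apriori}
There are $K>1$ and $\kappa\in(0,1)$, depending only on $D$ and the coefficients, with the following property. If $\ep<\min\{1,|I|\}$ and $K_0^{-1}\le\rho_\ep(\cdot,0)\le K_0$, then $\rho_\ep\le C(K_0)$ for $t\ge0$. Moreover, there is $\tau_0=\tau_0(K_0)$ such that, for $t\ge\ep\tau_0$:
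\begin{itemize}
\item[\rm(a)] $K^{-1}\le\rho_\ep\le K$ and $n_\ep\le K/\ep$;
\item[\rm(b)] for measurable $\chi:I\to[0,1]$, the function $(x,\tau)\mapsto\int_I\chi\,n_\ep(x,z,\ep\tau)\,dz$ has norm at most $K$ in $C^{\kappa,\kappa/2}(\bar D\times[\tau_0,\infty))$;
\item[\rm(c)] $u_\ep(x',z',t+h)\le u_\ep(x,z,t)+Kh$ whenever $h\ge\ep$ and $|z-z'|\le h$.
\end{itemize}
The bounds on $\rho_\ep$ in {\rm(a)} and {\rm(b)} also hold for the total density of every nonzero equilibrium of \eqref{eq:two}.
\end{proposition}

\begin{proposition}\label{prop:bundle}
For $z\in\R$ and bounded continuous $\varrho:\bar D\times\R\to\R$, there is a unique pair $(\Phi,\Lambda)$ with $\Phi>0$ and
$$
\partial_\tau\Phi=L_z\Phi+\big(r(\cdot,z)-\varrho-\Lambda(z,\tau;\varrho)\big)\Phi,\qquad\int_D\Phi\,dx=1,\qquad\tau\in\R .
$$
The map $(z,\varrho)\mapsto(\log\Phi,\Lambda)$ is smooth for the uniform norms, and it is bounded with bounded derivatives on bounded sets. If $\varrho_k\to\varrho$ boundedly and locally uniformly, then $\Lambda(\cdot,0;\varrho_k)\to\Lambda(\cdot,0;\varrho)$ in $C^2_{\rm loc}(\R)$. If $\varrho$ does not depend on $\tau$, then $\Lambda=s(z;\varrho)$.
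\end{proposition}

Take a sequence of solutions with $\ep\to0$ and $\rho_\ep$ uniformly bounded. Apply Proposition~\ref{prop:bundle} to $\varrho_\ep(x,\tau)=\rho_\ep(x,\ep\max\{\tau,0\})$. Denote the resulting functions, evaluated at $\tau=t/\ep$, by $\Phi_\ep(x,z,t)$ and $g_\ep(z,t)$. Along a subsequence there is $g\in L^\infty(0,\infty;C^2_{\rm loc}(\R))$ such that
\begin{equation}\label{eq:weakg}
\int_0^tg_\ep(\cdot,\tau)\,d\tau\to\int_0^tg(\cdot,\tau)\,d\tau\quad\text{in }C^2_{\rm loc}(\R),\text{ locally uniformly in }t.
\end{equation}
In this section and in Section~\ref{sec:id}, $\cT$ is defined by \eqref{eq:LO} with this function $g$.

\begin{lemma}\label{lem:wkb}
Let $W\in C(\bar I)$ and $t'\geq0$. If $u_\ep(\cdot,\cdot,t')\ge W-o(1)$ uniformly, then $u_\ep(\cdot,\cdot,t)\ge\cT_{t',t}W-o(1)$ uniformly for $t$ in bounded subsets of $[t',\infty)$. The same holds for upper bounds.
\end{lemma}

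\begin{proof}
By approximation, we may assume that $W$ is smooth and $W'=0$ on $\partial I$. Let $w_\ep$ solve
$$
\partial_tw_\ep+|\partial_zw_\ep|^2+g_\ep=\ep\partial_z^2w_\ep,\qquad\partial_zw_\ep|_{\partial I}=0,\qquad w_\ep(\cdot,t')=W.
$$
The maximum principle for $\partial_zw_\ep$ bounds this derivative on bounded time intervals, uniformly in $\ep$. Put $\Psi_\pm=\Phi_\ep\exp\big(\pm C_1(z-\frac{a+b}2)^2\big)$ and $n_\pm=\Psi_\pm\exp(-w_\ep/\ep\pm C_2t)$. Then
$$
\ep\partial_tn_\pm-L_zn_\pm-(r-\rho_\ep)n_\pm-\ep^2\partial_z^2n_\pm=\ep\,n_\pm\Big(\pm C_2+2\partial_zw_\ep\frac{\partial_z\Psi_\pm}{\Psi_\pm}-\ep\frac{\partial_z^2\Psi_\pm}{\Psi_\pm}\Big).
$$
Choose $C_1$ large, so that the outward derivative of $n_\pm$ on $\partial I$ has the sign $\pm$, and then choose $C_2$ large. The functions $n_+$ and $n_-$ are then a supersolution and a subsolution of the linear equation satisfied by $n_\ep$.

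It remains to see that $w_\ep\to\cT_{t',t}W$. The function $e^{-w_\ep/\ep}$ has a Feynman-Kac representation with potential $g_\ep/\ep$, in terms of Brownian motion of variance $2\ep$ per unit time, reflected in $I$. The functionals $\gamma\mapsto\int g_\ep(\gamma(\tau),\tau)\,d\tau$ are bounded and equi-Lipschitz. By \eqref{eq:weakg}, they converge uniformly on compact sets of continuous paths. Schilder's theorem, the contraction principle for the map folding $\R$ onto $\bar I$, and Varadhan's lemma \cite{DZ} give the convergence.
\end{proof}

Under {\bf(H2)}, it follows that $u_\ep\to V:=\cT_{0,t}V_0$ locally uniformly along the subsequence. Proposition~\ref{prop:apriori}(a) gives $\min V(\cdot,t)=0$. The zero sets $\cN(t)$ are therefore nonempty and upper semicontinuous in $t$. For $t$ near a given time $t_0$, the mass of $n_\ep$ outside any neighborhood of $\cN(t_0)$ tends to zero uniformly.

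The following lemma allows us to restart the analysis at arbitrarily late times.

\begin{lemma}\label{lem:restart}
Let $n_{\ep_k}$ be solutions with $\ep_k\to0$ that satisfy {\rm(a)--(c)} of Proposition~\ref{prop:apriori} for $t\ge t_k-|I|-1$. Then a subsequence of $n_{\ep_k}(\cdot,\cdot,t_k+1)$ satisfies {\bf(H2)} for some $V_0$.
\end{lemma}

\begin{proof}
Shift $t_k$ to $0$ and drop the index $k$. By (a) and (c), we have $-o(1)\le u_\ep\le C$ for $t\ge0$. Pass to a subsequence along which \eqref{eq:weakg} holds and $\min_xu_\ep(x,\cdot,0)$ $\Gamma$-converges to a lower semicontinuous function $W$. Applying Lemma~\ref{lem:wkb} to continuous functions strictly below $W$ gives $u_\ep(\cdot,\cdot,1)\ge\cT_{0,1}W-o(1)$.

For the upper bound, fix $z_0\in\bar I$ and $h>0$. By (c), $u_\ep(x,z,h)\le W(z_0)+Kh+o(1)$ for $|z-z_0|\le h/2$. Hence $u_\ep(\cdot,\cdot,h)\le\widetilde W+o(1)$ for some continuous $\widetilde W$ with $\widetilde W(z_0)=W(z_0)+Kh$. Apply Lemma~\ref{lem:wkb} from time $h$, let $h\to0$, and minimize over $z_0$. This shows that $u_\ep(\cdot,\cdot,1)$ converges uniformly to the continuous function $\cT_{0,1}W$. Its minimum is zero by (a).
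\end{proof}

\section{Ecological Equilibria near a Branching Point}\label{sec:eco}

Write $L_z^*\varphi=\alpha(z)\Delta\varphi+\beta(z)\nabla m\cdot\nabla\varphi$, acting on test functions $\varphi\in C^2(\bar D)$ with $\partial_\nu\varphi=0$. Let $\cA_\delta$ be the set of functions $\varrho$ on $\bar D\times\R$ that satisfy $K^{-1}\le\varrho\le K$, have $C^{\kappa,\kappa/2}$ norm at most $K$, and obey
\begin{equation}\label{eq:Adelta}
\Big|\frac d{d\tau}\int_D\varrho\varphi-\int_D\varrho\big(L_0^*\varphi+(r(\cdot,0)-\varrho)\varphi\big)\Big|\le C_0\delta\|\varphi\|_{C^2}
\end{equation}
for all test functions. We fix $C_0$ so that \eqref{eq:Adelta} holds for any mixture of traits in $[-\delta,\delta]$ with total density $\varrho\le K$.

The sets $\cA_\delta$ are invariant under time shifts and compact for locally uniform convergence. Their intersection consists of entire solutions of the logistic equation that are bounded away from zero and infinity. By comparison, the only such solution is $\theta_0$. Therefore
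\begin{equation}\label{eq:shrink}
\sup_{\varrho\in\cA_\delta}\|\varrho-\theta_0\|_\infty\to0\qquad\text{as }\delta\to0.
\end{equation}

The competition of two similar strategies has been classified in \cite{DG} and, in infinite dimensions, in \cite{CCL}. We need a version in which the equilibria form a smooth family through the branching point.

\begin{proposition}\label{prop:eco}
Assume {\bf(H1)}. There are a constant $c_0>0$, open intervals $I_*=(-\delta,\delta)\subset J$, a smooth map $\zeta:I_*\to J$ with $\zeta(0)=0$ and $\zeta'>1$, and a smooth symmetric map $J^2\ni e\mapsto\Theta_e\in C(\bar D)$ such that the following hold.
\begin{itemize}
\item[\rm(i)] $\partial_z^2\Lambda(z,\tau;\varrho)\ge2c_0$ for $z\in J$ and $\varrho\in\cA_\delta$.
\item[\rm(ii)] $s(z;\Theta_e)=(z-e_1)(z-e_2)G(z,e)$, where $G$ is smooth and $G\ge c_0$ for $z\in J$. Moreover, $\Theta_{(\zeta(z),z)}=\theta_z$ for $z\in I_*$.
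\item[\rm(iii)] For $z_1<z_2$ in $I_*$, system \eqref{eq:two} has a positive equilibrium if and only if
\begin{equation}\label{eq:mutual}
z_1<\zeta(z_2)\qquad\text{and}\qquad z_2>\zeta(z_1).
\end{equation}
This equilibrium is then unique, and its total density is $\Theta_{(z_1,z_2)}$.
\item[\rm(iv)] Every bounded nonnegative entire solution of \eqref{eq:two} converges to an equilibrium as $\tau\to+\infty$. If \eqref{eq:mutual} holds and both components have positive lower bounds for $\tau\le0$, then the solution is the positive equilibrium.
\end{itemize}
\end{proposition}

\begin{proof}
\step1 Write $S(y,z)=(y-z)\Sigma(y,z)$. At the origin, $\Sigma=0$, $\Sigma_1=S_{11}/2$ and $\Sigma_1+\Sigma_2=S_{11}+S_{12}$. Thus the equation $\Sigma(\zeta(z),z)=0$ defines a smooth function $\zeta$ near $0$, with
$$
\zeta(0)=0,\qquad\zeta'(0)=-1-2S_{12}/S_{11}>1 .
$$

\step2 For a smooth function $f$ of $z$, put
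$$
\langle f\rangle=\frac{f(e_1)+f(e_2)}2,\qquad[f]=\int_0^1f'\big(e_1+\vartheta(e_2-e_1)\big)\,d\vartheta .
$$
For $e$ near $0$, we solve
\begin{equation}\label{eq:IFT}
\rho=k_0\langle\phi(\cdot;\rho)\rangle+k_1[\phi(\cdot;\rho)],\qquad\langle s(\cdot;\rho)\rangle=0,\qquad[s(\cdot;\rho)]=0
\end{equation}
for $(\rho,k_0,k_1)\in C(\bar D)\times\R^2$. At $e=0$, a solution is $(\theta_0,k^*,0)$ with $k^*=\int_D\theta_0$. Since $D_\rho\phi$ is compact, the linearization there is Fredholm of index zero. An element $(\dot\rho,\dot k_0,\dot k_1)$ of its kernel satisfies
$$
\dot\rho=\dot k_0\phi+k^*D_\rho\phi\,\dot\rho+\dot k_1\partial_z\phi,\qquad D_\rho s\,\dot\rho=0,\qquad D_\rho\partial_zs\,\dot\rho=0 .
$$
Differentiate the identities $\theta_z=(\int_D\theta_z)\,\phi(z;\theta_z)$ and $s(z;\theta_z)=0$ at $z=0$, and use $S_1=0$. It follows that $\psi=\dot\rho-(\dot k_1/k^*)\,\partial_z\theta_z|_{z=0}$ satisfies
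$$
\psi-k^*D_\rho\phi\,\psi\in\R\phi,\qquad D_\rho s\,\psi=0 .
$$
Differentiating the eigenvalue equation in the direction $\psi$ then gives $(L_0+r-2\theta_0)\psi=0$. This operator has a negative principal eigenvalue, so $\psi=0$. The third kernel equation now reads $\dot k_1S_{12}=0$. As $S_{12}<0$, the kernel is trivial.

The implicit function theorem provides a solution $(\Theta_e,k_0(e),k_1(e))$ of \eqref{eq:IFT} for $e\in J^2$, where $J$ is a small interval about $0$. It is smooth, and it is unique in a fixed neighborhood of $(\theta_0,k^*,0)$. In particular, it is symmetric in $e$.

\step3 By Proposition~\ref{prop:bundle}, $\partial_z^2\Lambda\ge2c_0:=S_{11}/2$ when $z$ is near $0$ and $\varrho$ is uniformly near $\theta_0$. We first shrink $J$ and then choose $\delta$ small. Then \eqref{eq:shrink} gives (i). The function $s(\cdot;\Theta_e)$ vanishes at $e_1$ and $e_2$, counted with multiplicity, which gives the factorization in (ii). For $e=(\zeta(z),z)$, the triple
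\begin{equation}\label{eq:mono}
\rho=\theta_z,\qquad k_0=\int_D\theta_z,\qquad k_1=k_0\,\frac{z-\zeta(z)}2
\end{equation}
solves \eqref{eq:IFT}. This completes the proof of (ii).

\step4 The total density of a positive equilibrium of \eqref{eq:two} solves \eqref{eq:IFT} with $e=(z_1,z_2)$, $k_0=\int_D\rho$ and $|k_1|\le k_0\delta$. It belongs to $\cA_\delta$, so for small $\delta$ it equals $\Theta_e$. Define $\omega(e)=k_0(e)(e_2-e_1)/2-k_1(e)$. Then
$$
(z_2-z_1)\,\Theta_{(z_1,z_2)}=\omega(z_1,z_2)\,\phi(z_1;\Theta_e)-\omega(z_2,z_1)\,\phi(z_2;\Theta_e).
$$
Thus a positive equilibrium exists exactly when $\omega(z_1,z_2)>0>\omega(z_2,z_1)$, and it is unique.

By \eqref{eq:mono}, $\omega(\zeta(z),z)=0$. Differentiate this at $0$ and use $\partial_1k_1(0)=\partial_2k_1(0)$. The result is $\partial_1\omega(0)=-k^*/(1+\zeta'(0))<0$. We may assume that $J$ was chosen so small that $\partial_1\omega<0$ on $J^2$. Then $\omega(z_1,z_2)$ has the sign of $\zeta(z_2)-z_1$, which proves (iii).

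\step5 A bounded entire solution satisfies $n_i\le\theta_{z_i}$, by comparison with the logistic equation. If one component vanishes, convergence is clear. If there is no positive equilibrium, it follows from \cite[Theorem B]{HSW}. That theorem applies to compact, strongly monotone two-species competition systems in which zero is repelling and each species alone has an attracting equilibrium. It says that, without a positive equilibrium, all positive orbits in $[0,\theta_{z_1}]\times[0,\theta_{z_2}]$ converge to one of the two semitrivial equilibria.

Suppose finally that \eqref{eq:mutual} holds. By (ii), this means that $S(z_1,z_2)>0$ and $S(z_2,z_1)>0$. For small $\eta>0$, the pairs
$$
\big(\eta\,\phi(z_1;\theta_{z_2}),\ \theta_{z_2}\big)\qquad\text{and}\qquad\big(\theta_{z_1},\ \eta\,\phi(z_2;\theta_{z_1})\big)
$$
are an ordered subsolution and supersolution for the competitive order. Their orbits converge monotonically to positive equilibria, hence to the same one. At any given time, a positive entire solution lies between such a pair. This proves convergence. Under the lower bounds in (iv), the same $\eta$ works at all negative times. Letting the starting time tend to $-\infty$ proves the last assertion.
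\end{proof}

By (ii), $S(y,z)$ has the sign of $(y-z)(y-\zeta(z))$. For $z_1<z_2$, the first inequality in \eqref{eq:mutual} can fail only if $z_2<0$, and the second only if $z_1>0$. Hence there is exactly one uninvadable equilibrium, as stated in the introduction. If $z_-=\min\cN$ and $z_+=\max\cN$, then in all cases
\begin{equation}\label{eq:e}
\Theta[\cN]=\Theta_e,\qquad e_1=\min\{z_-,\zeta(z_+)\},\qquad e_2=\max\{z_+,\zeta(z_-)\}.
\end{equation}

\section{Identification of the Effective Hamiltonian}\label{sec:id}

Assume the hypotheses of Theorem~\ref{thm:main}. Fix a subsequence along which \eqref{eq:weakg} holds, and let $V$ be the corresponding limit. Let $\Tex\in(0,\infty]$ be the first time at which $\cN(t)\not\subset I_*$.

When $\cN(t_0)=\{z_1,z_2\}$ with $z_1<z_2$, we choose a smooth partition of unity $\chi_1+\chi_2=1$ such that $\chi_i=1$ near $z_i$ and $\chi_i'=0$ on $\partial I$. We then write
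$$
\mathbf n_\ep=\Big(\int_I\chi_1n_\ep\,dz,\ \int_I\chi_2n_\ep\,dz\Big).
$$

\begin{lemma}\label{lem:blow}
Let $t_k\to t_0\in(0,\Tex)$ and $\ep_k\to0$. Along a subsequence, $\rho_{\ep_k}(x,t_k+\ep_k\tau)$ converges locally uniformly to an element of $\cA_\delta$. If $\cN(t_0)=\{z\}$, this limit is $\theta_z$. If $\cN(t_0)=\{z_1,z_2\}$, then a subsequence of $\mathbf n_{\ep_k}(x,t_k+\ep_k\tau)$ converges locally uniformly to a bounded entire solution of \eqref{eq:two} with total density at least $K^{-1}$.
\end{lemma}

\begin{proof}
Compactness follows from Proposition~\ref{prop:apriori}(a),(b). For $\chi\in\{1,\chi_1,\chi_2\}$ and a test function $\varphi$, we have
$$
\ep\frac d{dt}\iint\chi\varphi\,n_\ep=\iint n_\ep\Big[\chi\big(L_z^*\varphi+(r-\rho_\ep)\varphi\big)+\ep^2\chi''\varphi\Big].
$$
Since the mass concentrates near $\cN(t_0)\subset I_*$, we obtain \eqref{eq:Adelta} in the limit. If $\cN(t_0)$ has one or two points, we obtain the weak form of the logistic equation or of \eqref{eq:two}. The limits are H\"older continuous, so they are classical solutions by duality. In the one-point case, the limit is bounded away from zero and therefore equals $\theta_z$.
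\end{proof}

\begin{lemma}\label{lem:avg}
Suppose that $t_0\in(0,\Tex)$ and that $\cN(t_0)$ has at most two points. Let $\mathcal I_k$ be closed intervals that shrink to $t_0$, with $|\mathcal I_k|/\ep_k\to\infty$. Suppose that $|\mathcal I_k|^{-1}\int_{\mathcal I_k}g_{\ep_k}\,dt$ converges on $\bar I$ to a function $\bar g$ which vanishes on $\cN(t_0)$. Then
$$
\bar g=s(\cdot;\Theta[\cN(t_0)]).
$$
In the two-point case, there are also $t_k'\in\mathcal I_k$ such that a subsequence of $\mathbf n_{\ep_k}(\cdot,t_k')$ converges to the uninvadable equilibrium.
\end{lemma}

\begin{proof}
The one-point case follows from Lemma~\ref{lem:blow} and the continuity statement in Proposition~\ref{prop:bundle}.

In the two-point case, extend $\mathbf n_\ep$ to negative times by its initial value. Let $\Pi_k$ be the law of the path $\tau\mapsto\mathbf n_{\ep_k}(\cdot,t+\ep_k\tau)$ when $t$ is uniformly distributed in $\mathcal I_k$. By Lemma~\ref{lem:blow}, these laws are carried by a common compact set for the locally uniform topology. Any limit $\Pi$ is carried by nonzero entire solutions of \eqref{eq:two}. It is invariant under time shifts, because $|\mathcal I_k|/\ep_k\to\infty$.

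Almost every path is recurrent by Poincar\'e's theorem, and every path converges by Proposition~\ref{prop:eco}(iv). Thus $\Pi$ is carried by the nonzero equilibria, of which there are at most three. Let $\pi_1,\pi_2,\pi_*$ be the weights of $(\theta_{z_1},0)$, $(0,\theta_{z_2})$ and the positive equilibrium, with $\pi_*=0$ if the latter does not exist. Proposition~\ref{prop:bundle} gives
$$
\bar g(z)=\pi_1S(z,z_1)+\pi_2S(z,z_2)+\pi_*\,s(z;\Theta_{(z_1,z_2)}).
$$
Evaluating at $z_1$ and $z_2$, we get $\pi_2S(z_1,z_2)=\pi_1S(z_2,z_1)=0$. Hence every equilibrium of positive weight is uninvadable. There is only one such equilibrium, so $\Pi$ is the Dirac mass on it. Both assertions follow.
\end{proof}

\begin{proposition}\label{prop:id}
For almost every $t<\Tex$, we have $g(\cdot,t)=s(\cdot;\Theta[\cN(t)])$ on $\bar I$. In particular, $V$ solves \eqref{eq:HJ} on $[0,\Tex)$.
\end{proposition}

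\begin{proof}
By Lemma~\ref{lem:blow} and Propositions~\ref{prop:bundle} and~\ref{prop:eco}(i), $\partial_z^2g_\ep\ge2c_0-o(1)$ on $I_*$, locally uniformly in $t\in(0,\Tex)$. Hence $g(\cdot,t)$ is strictly convex on $I_*$ for almost every $t<\Tex$.

Let $t_0$ be such a time which is also a Lebesgue point of $t\mapsto g(\cdot,t)\in C(\bar I)$. Take $y\in\cN(t_0)$. The constant path gives
$$
0\le V(y,t_0+h)\le-\int_{t_0}^{t_0+h}g(y,\tau)\,d\tau,
$$
so $g(y,t_0)\le0$. Since $V\ge0$, an optimal path $\gamma$ ending at $(y,t_0)$ satisfies
\begin{equation}\label{eq:back}
\int_{t_0-h}^{t_0}\frac{\dot\gamma^2}4\,d\tau\le\int_{t_0-h}^{t_0}g(\gamma(\tau),\tau)\,d\tau ,
\end{equation}
so $g(y,t_0)\ge0$. Thus the strictly convex function $g(\cdot,t_0)$ vanishes on $\cN(t_0)$, and this set has at most two points. By \eqref{eq:weakg}, Lemma~\ref{lem:avg} applies with $\bar g=g(\cdot,t_0)$ and $\mathcal I_k=[t_0,t_0+h_k]$, provided that $h_k\to0$ slowly enough.
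\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

We use the uniqueness for \eqref{eq:HJ} and parts (ii)--(iv) of Proposition~\ref{prop:HJ}. They are proved in Appendix~\ref{app:C}, independently of this section.

\begin{proof}[Proof of Proposition~\ref{prop:HJ}{\rm(i)} and Theorem~\ref{thm:main}]
\step1 For every admissible $V_0$, the data $e^{-V_0/\ep}/\int_Ie^{-V_0/\ep}dz$ satisfy {\bf(H2)}. Proposition~\ref{prop:id} therefore gives existence. By uniqueness, any two subsequential limits agree up to the smaller of their exit times. They are continuous, so their exit times are equal. The same argument shows that no solution of \eqref{eq:HJ} extends beyond $\Tex$. This proves Proposition~\ref{prop:HJ}(i) and the convergence of the whole family $u_\ep$.

\step2 Let $t_k\to t_0\in(0,\Tex)\setminus\mathcal J$ and $\ep_k\to0$. If $t_0<T_b$, then $\cN(t_0)$ is a single point, and Lemma~\ref{lem:blow} gives the convergence of $n_{\ep_k}(\cdot,\cdot,t_k)$.

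Suppose that $t_0>T_b$. Then $\cN(t_0)$ consists of two traits satisfying \eqref{eq:mutual}. Let $E$ be their positive equilibrium. It suffices to show that $\mathbf n_{\ep_k}(\cdot,t_k)\to E$ along a subsequence. The map $t\mapsto\Theta[\cN(t)]$ is continuous at $t_0$. Hence Lemma~\ref{lem:avg} applies to $\mathcal I_k=[t_0-2h_k,t_0-h_k]$ when $h_k\to0$ slowly enough. It gives times $t_k'<t_k$ with $t_k'\to t_0$ and $\mathbf n_{\ep_k}(\cdot,t_k')\to E$.

If the convergence at $t_k$ fails, then for some small $\eta>0$ and infinitely many $k$, there is a first time $t_k''\in(t_k',t_k]$ at which $\|\mathbf n_{\ep_k}-E\|_\infty=\eta$. Since $E$ is an equilibrium, Lemma~\ref{lem:blow} applied at $t_k'$ shows that $(t_k''-t_k')/\ep_k\to\infty$. The same lemma applied at $t_k''$ then produces an entire solution that stays within distance $\eta$ of $E$ for $\tau\le0$ and is at distance $\eta$ when $\tau=0$. This contradicts Proposition~\ref{prop:eco}(iv).
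\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Since $a<0<b$, the pair $(a,b)$ satisfies \eqref{eq:mutual}, so both masses of $\mu_\infty$ are positive. By Proposition~\ref{prop:HJ}(iv) and Theorem~\ref{thm:main}, the convergence in (i) is uniform on compact subsets of $(T_*,\infty)$.

If (i) or (ii) fails, there are therefore solutions with $\ep_k\to0$ and times $t_k\to\infty$ such that $\|n_{\ep_k}(\cdot,\cdot,t_k)-\mu_\infty\|_*$ stays away from zero. We may assume that the bounds (a)--(c) of Proposition~\ref{prop:apriori} hold for $t\ge t_k-T_*-|I|-3$. In case (ii), this is because each solution is positive for $t>0$ and $t_k$ can be taken as large as we wish. By Lemma~\ref{lem:restart}, a subsequence satisfies {\bf(H2)} at time $t_k-T_*-1$. Since $T_*$ does not depend on $V_0$, Theorem~\ref{thm:main} gives $n_{\ep_k}(\cdot,\cdot,t_k)\to\mu_\infty$, a contradiction.
\end{proof}

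\begin{proof}[Proof of Corollary~\ref{cor:split}]
The Lax-Oleinik formula gives
$$
V(z,t)\ge\min_y\Big\{V_0(y)+\frac{|z-y|^2}{4t}\Big\}-Ct .
$$
Hence there is $t_1>0$ such that $\Tex>t_1$ and $\cN(t)\subset O$ on $[0,t_1]$ for all $V_0$ near $W$. The zero $z_0$ of $V_0$ is different from $0$, so $T_b>0$ by Lemma~\ref{lem:mono}.

Suppose that $T_b\ge t_1$. Then $|\bar z(t)|\le|z_0|$ on $(0,t_1)$, and $z_0\to0$ as $V_0\to W$. Constant paths give $0\le V(z,t_1)\le W(z)-t_1S(z,0)+o(1)$ as $V_0\to W$. This is false for a fixed small $z\ne0$, because $S_{11}>0$ and $W(z)=o(z^2)$.
\end{proof}

\section{Discussions and Generalizations}\label{sec:dis}

\subsection{An explicit example}

The conjecture in \cite{LLP} is motivated by the river model
\begin{equation}\label{eq:river}
D=(x_0,x_1),\qquad m(x)=x,\qquad\alpha(z)=z,\qquad\beta(z)=q>0,\qquad r=r(x).
\end{equation}
Here $z$ ranges over a compact subinterval of $(0,\infty)$, outside which $\alpha$ may be modified. Branching points in river models are discussed in \cite{HLL,LLL}. We include a direct verification of {\bf(H1)}.

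\begin{proposition}\label{prop:river}
Suppose that $f_0=r'/r$ is positive and strictly increasing, with $f_0(x_1)\le2f_0(x_0)$. For all small $q$, model \eqref{eq:river} has a point $z^*$ satisfying {\bf(H1)}. An example is $r(x)=e^{x+x^2/4}$ on $(0,1)$.
\end{proposition}

\begin{proof}
\step1 Put $\theta=\theta_{q\xi}$, $f=\theta'/\theta$ and $w_y=\theta^2e^{-x/y}$. Write the eigenfunction as $\theta\psi$, and use the equation for $\theta$ in the Rayleigh quotient. This gives
$$
\frac{S(qy,q\xi)}q=\max_{\psi\in H^1\setminus\{0\}}\frac{\int w_y\big[-y\psi'^2-2(y-\xi)f\psi\psi'-(y-\xi)f(f-1/y)\psi^2\big]}{\int w_y\psi^2}.
$$
Set $w=w_\xi$, $F(x)=\int_{x_0}^xwf(f-1/\xi)$ and $Q=wf-F$. Expand at $y=\xi$, where the maximizer is $\psi=1$. The first order gives $S_1=-F(x_1)/\int w$. When $F(x_1)=0$, the second order gives
\begin{align}
\frac q2\,S_{11}\int w&=-\frac1{\xi^2}\int Q+\max_\chi\int\big(-\xi w\chi'^2-2Q\chi'\big)\notag\\
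&=\frac1\xi\int Q\Big(\frac Qw-\frac1\xi\Big)=\frac1\xi\int\Big[\frac{F^2}w-F\Big(2f-\frac1\xi\Big)\Big].\label{eq:S11}
\end{align}

\step2 We claim that $\theta\to r$ and $\partial_\xi\theta\to0$ in $H^1(D)$ as $q\to0$, locally uniformly in $\xi>0$. Comparison with multiples of $e^{x/\xi}$ bounds $\theta$ above and below. Testing the equation with $\psi=(\theta-r)e^{-x/\xi}$ gives
$$
q\xi\int e^{x/\xi}\psi'^2+\int\theta e^{x/\xi}\psi^2=-q\int(\xi r'-r)\psi'.
$$
Thus $\|\psi'\|_2\le C$ and $\|\psi\|_2\le C\sqrt q$, so $\psi'\rightharpoonup0$. The same identity, divided by $q$, then gives $\|\psi'\|_2\to0$. For $\psi=e^{-x/\xi}\partial_\xi\theta$, the differentiated equation gives
$$
q\xi\int e^{x/\xi}\psi'^2+\int(2\theta-r)e^{x/\xi}\psi^2=-q\int\theta'\psi',
$$
and the same argument applies.

\step3 By Step 2, the quantity $F(x_1)$ converges in $C^1_{\rm loc}$, as a function of $\xi$, to its value with $\theta$ replaced by $r$. The expression \eqref{eq:S11} converges as well. The limit of $F(x_1)$ vanishes at some $\xi_0$ with $f_0(x_0)<1/\xi_0<f_0(x_1)$. At $\xi_0$, monotonicity of $f_0$ gives $F<0$ in $D$. Hence
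$$
\partial_\xi F(x_1)=\xi_0^{-2}\int Q>0 .
$$
The zero therefore persists for small $q$, and $S_{11}+S_{12}<0$ there. Finally, $2f_0>1/\xi_0$ and $F<0$, so \eqref{eq:S11} gives $S_{11}>0$.
\end{proof}

\begin{remark}\label{rem:rm}
Take $r=m=x$ on $D=(1,2)$ in \eqref{eq:river}. In the limit $q\to0$, the computation above gives $\xi_0=1/\log2$ and $Q\equiv1/2$. Put $B=\int_1^22^{x-1}x^{-2}dx$, so that $1/2<B<\log2$. The limits of $qS_{11}$ and $qS_{12}$ are positive multiples of $B-\log2$ and $\log2-2B$. Both are negative, so this singular strategy is not a branching point. This is why we distinguish $r$ from $m$ when $\beta$ is constant.

Branching does occur with $r=m=x$ if $\beta$ may vary, by the trade-off construction of \cite{MD}. Multiplying $\alpha$ and $\beta$ by a common factor larger than one strictly lowers the mutant's eigenvalue, to first order, since $\theta$ is not an exponential. As $\partial_\alpha s=0$ at $z^*$, it follows that $\partial_\beta s<0$. The choice $\beta(z)=q+k(z-z^*)^2$ near $z^*$ leaves $S_1$ and $S_{12}$ unchanged and adds $2k\,\partial_\beta s$ to $S_{11}$. For suitable $k$, {\bf(H1)} holds.
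\end{remark}

\subsection{Long trait intervals}

The size of $I_*$ enters only through Proposition~\ref{prop:eco}. Once the branches leave $I_*$, the invasion exponent may lose its convexity and a third trait may become dominant. The fast dynamics is then no longer monotone, and our identification of the Hamiltonian does not apply. We also leave open whether the steady state is unique for each fixed small $\ep$. Theorem~\ref{thm:long} shows that, when $\bar I\subset I_*$, all positive steady states and all other long-time behavior lie close to $\mu_\infty$.

\appendix

\section{A priori Estimates}\label{app:A}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
Following \cite{LLP}, extend $n_\ep$ and the coefficients evenly and periodically in $z$, and use the variables $(x,y,\tau)=(x,z/\ep,t/\ep)$. Then $n_\ep$ solves a uniformly parabolic equation in divergence form on $D\times\R$, with a conormal boundary condition. Apart from the term $-\rho_\ep n_\ep$, the coefficients are bounded independently of $\ep$ and $I$. We regard $\rho_\ep$ as a function of $(x,\tau)$.

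\step1 The mass $A(\tau)=\int_D\rho_\ep\,dx$ satisfies $A'\le(\sup r)A-A^2/|D|$. It is thus bounded in terms of $K_0$, and eventually by a universal constant. Drop the term $-\rho_\ep n_\ep$ and apply the Gaussian upper bound for the conormal problem \cite{Daners}. Integration over a period in $y$ gives
$$
\rho_\ep(x,\tau+h)\le Ch^{-d/2}\int_De^{-c|x-x'|^2/h}\rho_\ep(x',\tau)\,dx',\qquad0<h\le1 .
$$
Hence $\rho_\ep\le C(K_0)$ for $\tau\le1$, and $\|\rho_\ep(\cdot,\tau)\|_\infty\le CA(\tau-1)$ for $\tau\ge1$. This proves both upper bounds on $\rho_\ep$.

\step2 We have $A'\ge(\inf r-\|\rho_\ep\|_\infty)A$. Once the universal upper bound holds, this gives $A(\tau-1)\le CA(\tau)$, and so $\|\rho_\ep(\cdot,\tau)\|_\infty\le CA(\tau)$. Therefore $A'\ge\frac12(\inf r)A$ whenever $A$ is below a universal constant. After a time depending on $K_0$, the mass stays above this constant.

\step3 All coefficients are now universally bounded, so the local estimates up to a conormal boundary apply \cite[Chapter VI]{Lieberman}. The Harnack inequality gives
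$$
n_\ep(x',y',\tau')\ge c\,n_\ep(x,y,\tau)\qquad\text{if }|y-y'|\le2,\quad1\le\tau'-\tau\le2 .
$$
Integrating it in the trait gives the lower bound in (a). Iterating it gives (c). The H\"older norm of $n_\ep(\cdot,y_0,\cdot)$ on $\bar D\times[\tau,\tau+1]$ is at most a constant times the integral of $n_\ep$ over $D\times(y_0-1,y_0+1)\times(\tau-1,\tau+1)$. This gives $n_\ep\le K/\ep$ and, after integration in the trait, (b).

The same proof, with a sum in place of the integral over traits, applies to \eqref{eq:two}.
\end{proof}

\section{Differentiability of the Principal Bundle}\label{app:B}

For $L_z=\alpha(z)\Delta$, smooth dependence was proved in \cite{CantrellLam}. We give a short argument that includes advection.

\begin{proof}[Proof of Proposition~\ref{prop:bundle}]
Conjugation by $e^{\beta m/\alpha}$ turns $L_z$ into $\alpha\Delta+\beta\nabla m\cdot\nabla$ with the Neumann condition. The corresponding analytic semigroup on $C(\bar D)$ depends holomorphically on $(\alpha,\beta)$ near the real values. The potential $r-\varrho$ is included by the Duhamel series. Thus the evolution operators over time intervals of length between $1$ and $2$ are smooth functions of $(z,\varrho)$ with values in $\mathcal L(C(\bar D))$. Their derivatives are bounded, uniformly in the time interval, for $(z,\varrho)$ in bounded sets. By the Gaussian bound and the Harnack inequality, their kernels have uniform positive upper and lower bounds.

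Let $T_k$ be the evolution operator from time $k-1$ to time $k$. Equip $C(\bar D)/\R$ with the oscillation norm. The derivative of $\psi\mapsto\log T_ke^\psi$ is the Markov operator $\xi\mapsto T_k(e^\psi\xi)/T_ke^\psi$. The kernel bounds give Doeblin's condition for it, so its norm on $C(\bar D)/\R$ is at most a constant less than $1$. Consequently,
$$
(\psi_k)_{k\in\mathbb Z}\mapsto\big(\log T_ke^{\psi_{k-1}}\big)_{k\in\mathbb Z}
$$
is a smooth uniform contraction of $\ell^\infty(\mathbb Z;C(\bar D)/\R)$ with bounded range. Its fixed point is smooth in $(z,\varrho)$, with derivatives bounded on bounded sets. By the kernel bounds, positive entire solutions, up to a constant factor, correspond exactly to fixed points. Normalizing the mass gives $\Phi$, and $\Lambda=\int_D(r-\varrho)\Phi\,dx$.

If $\varrho_k\to\varrho$ boundedly and locally uniformly, each evolution operator converges. The contraction makes the influence of the distant past uniformly small, so $\Lambda(z,0;\varrho_k)$ converges. The bound in $C^3$ upgrades this to convergence in $C^2$. The last assertion follows from uniqueness.
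\end{proof}

\section{The Constrained Hamilton-Jacobi Equation}\label{app:C}

Let $V$ be any solution of \eqref{eq:HJ} on an interval $[0,T)$. The function $z_-(t)=\min\cN(t)$ is lower semicontinuous, and $z_+(t)=\max\cN(t)$ is upper semicontinuous. With $e(t)$ given by \eqref{eq:e}, we have
$$
g(z,t)=(z-e_1(t))(z-e_2(t))\,G(z,e(t)).
$$
Reflecting the trait if necessary, we assume that $z_-(0)\le0$.

\subsection{Monotonicity and the canonical equation}

\begin{lemma}\label{lem:mono}
We have $z_-\le0$ and $e_2=z_+$, and $z_+$ is nondecreasing. Let $T_0$ be the first time at which $z_-\le\zeta(z_+)$, with $T_0=T$ if there is none.
\begin{itemize}
\item[\rm(a)] For $t<T_0$, we have $z_+<0$ and $e_1=\zeta(z_+)$.
\item[\rm(b)] For $t\ge T_0$, we have $e_1=z_-\le\zeta(z_+)$, and $z_-$ is nonincreasing.
\end{itemize}
In particular, $e$ is right-continuous, and its total variation is bounded independently of $V$. At a continuity point $t>0$ of $e$, we have $\cN(t)=\{z_+(t)\}$ if $t<T_0$, and $\cN(t)=\{z_-(t),z_+(t)\}$ if $t\geq T_0$.
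\end{lemma}

\begin{proof}
Comparison with a constant path gives the following rule:
\begin{equation}\label{eq:rule}
\text{if }y\in\cN(t')\text{ and }y\notin(e_1(\tau),e_2(\tau))\text{ for }t'<\tau<t_1,\quad\text{then }y\in\cN(t_1).
\end{equation}
We apply it three times. The last times used below exist by semicontinuity.

Suppose that $z_-(t_1)>0$, and let $t'<t_1$ be the last time at which $z_-\le0$. Then $e_1>0$ on $(t',t_1]$. By \eqref{eq:rule}, $z_-(t')\in\cN(t_1)$, a contradiction. Thus $z_-\le0$, so $\zeta(z_-)\le z_-$ and $e_2=z_+$.

Suppose that $z_+(t_1)<z_+(t_0)$ with $t_0<t_1$, and let $t'<t_1$ be the last time at which $z_+\ge z_+(t_0)$. Then $z_+(t')>e_2$ on $(t',t_1]$, and \eqref{eq:rule} again gives a contradiction. Thus $z_+$ is nondecreasing.

Suppose that $z_-(t_0)\le\zeta(z_+(t_0))$ and that $z_-(t_1)>z_-(t_0)$ for some $t_1>t_0$. Let $t'<t_1$ be the last time at which $z_-\le z_-(t_0)$. On $(t',t_1]$, both $z_-$ and $\zeta(z_+)$ are at least $z_-(t')$. Hence so is $e_1$, which contradicts \eqref{eq:rule}. This proves (b). Part (a) follows from $\zeta(z_+)<z_-\le z_+$. Right-continuity follows from monotonicity and semicontinuity.

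Finally, let $e$ be continuous at $t$ and let $y\in\cN(t)$. Inequality \eqref{eq:back} gives $g(y,t)\ge0$, so $y\notin(e_1(t),e_2(t))$. This identifies $\cN(t)$.
\end{proof}

Define $T_b=\inf\{t\ge T_0:z_-(t)<z_+(t)\}$, with $T_b=T$ if this set is empty. On $[T_0,T_b)$ we have $\cN(t)=\{0\}$. Set $\bar z=z_+$ for $t<T_b$, and $(\bar z_1,\bar z_2)=(z_-,z_+)$ for $t>T_b$.

\begin{proof}[Proof of Proposition~\ref{prop:HJ}{\rm(ii)--(iii)}]
\step1 We first prove (iii). Let $t>0$ be a time at which $e$ is continuous, $y$ is differentiable, $y(t)\in I$ and $\cN(t)\ne\{0\}$. We may assume that $t\ne T_b$. Then $e_1(t)<e_2(t)$, so $p:=\partial_zg(y(t),t)\ne0$.

Near $(y(t),t)$, optimal paths remain in the interior for a short uniform time, because their kinetic energy is bounded. Adding a linear function to the last part of such a path shows that $V$ is uniformly semiconcave in $z$ there. Since $V\ge0$ and $V(y(\tau),\tau)=0$, it follows that
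\begin{equation}\label{eq:quad}
V(z,\tau)\le C|z-y(\tau)|^2,\qquad|\partial_zV(z,\tau)|\le C|z-y(\tau)| .
\end{equation}

Let $t_1<t_2$ be the times $t$ and $t+h$, in increasing order, and let $|z-y(t)|=O(|h|)$. The constant path gives $V(z,t_2)\le V(z,t_1)-\int_{t_1}^{t_2}g(z,\tau)\,d\tau$. For an optimal path of length $\ell$, \eqref{eq:quad} gives
$$
V(z,t_2)\ge V(z,t_1)-\int_{t_1}^{t_2}g(z,\tau)\,d\tau+\frac{\ell^2}{4|h|}-C(|h|+\ell)\ell .
$$
The sum of the last two terms is at least $-C|h|^3$. Also, $g(z,\tau)=(p+o(1))(z-y(\tau))$. Taking $z=y(t)+\eta h$ with $\eta$ fixed, we conclude that
$$
V(z,t)=V(z,t+h)+p\Big(\eta-\frac{\dot y(t)}2\Big)h^2+o(h^2).
$$
If $\dot y(t)=0$, this and \eqref{eq:quad} give $p\eta\le C\eta^2$ for every $\eta$, which is impossible. Hence $\dot y(t)\ne0$. Now choose $\eta=\dot y(t)$. Then $V(z,t+h)=o(h^2)$ by \eqref{eq:quad}, and we obtain \eqref{eq:canon} with $\sigma=p/\dot y(t)$. This number is positive because $V\ge0$.

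\step2 By Step 1, each branch is strictly monotone while it is in the interior. In view of Lemma~\ref{lem:mono}, only \eqref{eq:mutual} remains to be checked for $t>T_b$. Its second inequality follows from $\zeta(z_-)\le z_-<z_+$. If $z_-(t)=\zeta(z_+(t))$, then by monotonicity $z_+$ is constant on $(T_b,t]$, with $a<z_+<0$. This contradicts strict monotonicity.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}
Two solutions $V,\tilde V$ of \eqref{eq:HJ} with the same initial data agree on their common interval of definition.
\end{proposition}

\begin{proof}
Since we can restart at any time, it suffices to prove agreement for small $t$. Below, $o(1)$ refers to $t\to0$. We describe the state of the population by a parameter $p(t)$, distinguishing three cases that depend only on $\cN(0)$.
\begin{itemize}
\item[(A)] If $T_0>0$, we take $p=z_+$.
\item[(B)] If $T_0=0$ and $z_-(0)<z_+(0)$, we take $p=(z_-,z_+)$.
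\item[(C)] If $\cN(0)=\{0\}$, we take $p_1=(z_-+z_+)/2$ and $p_2=(z_+-z_-)^2/4$.
\end{itemize}
In each case, $g(z,t)=R(z,p(t))$ for small $t$, where $R$ is smooth and $p$ ranges over a convex set. In case (C), this uses the symmetry of $\Theta_e$. Indeed, if $f(u)$ is smooth and even, then $f(\sqrt v)$ is smooth for $v\ge0$, as one sees by iterating the identity $f'(u)/u=\int_0^1f''(\vartheta u)\,d\vartheta$.

By Lemma~\ref{lem:mono}, $p(0)=\tilde p(0)$, and the variations of $p$ and $\tilde p$ on $[0,t]$ are $o(1)$. Define
$$
P(t)=\int_0^t(p-\tilde p)\,d\tau,\qquad M(t)=\max_{\tau\le t}\max_j|P_j(\tau)|,\qquad F(z,t)=\int_0^t\big[R(z,p)-R(z,\tilde p)\big]d\tau .
$$
It is enough to show that $M=0$ for small $t$.

\step1 Write $R(z,p)-R(z,\tilde p)=B(z,\tau)\cdot(p-\tilde p)$, where $B=\int_0^1\partial_pR(z,\tilde p+\vartheta(p-\tilde p))\,d\vartheta$. As a function of time with values in $C^2(\bar I)$, $B$ has variation $o(1)$ on $[0,t]$. Integration by parts gives
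\begin{equation}\label{eq:F}
F(\cdot,t)=\partial_pR(\cdot,p(0))\cdot P(t)+o(1)M(t)\qquad\text{in }C^2(\bar I).
\end{equation}

\step2 Let $y\in\cN(t)$ and $\tilde y\in\tilde\cN(t)$. Let $\gamma$ and $\tilde\gamma$ be optimal paths on $[0,t]$ for $V(y,t)$ and $\tilde V(\tilde y,t)$. By \eqref{eq:back}, their lengths are at most $Ct$. Use $\gamma$ as a competitor for $\tilde V(y,t)\ge0$. This gives $\int_0^t\partial_\tau F(\gamma(\tau),\tau)\,d\tau\ge0$. Arguing symmetrically with $\tilde\gamma$, we obtain
\begin{equation}\label{eq:paths}
F(y,t)\ge\int_0^t\partial_zF(\gamma,\tau)\,\dot\gamma\,d\tau,\qquad F(\tilde y,t)\le\int_0^t\partial_zF(\tilde\gamma,\tau)\,\dot{\tilde\gamma}\,d\tau .
\end{equation}
In particular,
\begin{equation}\label{eq:first}
F(y,t)\ge-CtM(t),\qquad F(\tilde y,t)\le CtM(t).
\end{equation}

\step3 In cases (A) and (B), each $p_i(t)$ belongs to $\cN(t)$, and $R(p_i,p)=0$ identically in $p$. Hence
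$$
\partial_{p_j}R(z,p)\big|_{z=p_i}=-\delta_{ij}\,\partial_zR(p_i,p),
$$
and $\partial_zR(p_i(0),p(0))\ne0$ because $e_1(0)<e_2(0)$. Take $y=p_i(t)$ and $\tilde y=\tilde p_i(t)$ in \eqref{eq:first}, and use \eqref{eq:F}. We get $|P_i(t)|\le o(1)M(t)$ for each $i$. Thus $M=0$ for small $t$.

\step4 In case (C), $R=((z-p_1)^2-p_2)\,G$. At $z=0$ and $p=0$, with $G_0=G(0,0)>0$, we have
$$
\partial_{p_1}R=0,\qquad\partial_{p_2}R=-G_0,\qquad\partial_z\partial_{p_1}R=-2G_0 .
$$
The points $y$ and $\tilde y$ are $o(1)$. Thus \eqref{eq:F} and \eqref{eq:first} give $|P_2(t)|\le o(1)M(t)$. For small $t$, it follows that $M(t)=\max_{[0,t]}|P_1|$ and
\begin{equation}\label{eq:slope}
\partial_zF(z,t)=-2G_0P_1(t)+o(1)M(t)\qquad\text{for }z\text{ between }y\text{ and }\tilde y.
\end{equation}

To control $P_1$, we subtract the two inequalities in \eqref{eq:paths}. The paths stay near $0\in I$. Their endpoints minimize $V(\cdot,t)$ and $\tilde V(\cdot,t)$, so their final velocities vanish. The Euler-Lagrange equations therefore read
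$$
\dot\gamma(\tau)=2\int_\tau^t\partial_zR(\gamma,p)\,d\tau',\qquad\dot{\tilde\gamma}(\tau)=2\int_\tau^t\partial_zR(\tilde\gamma,\tilde p)\,d\tau' .
$$
By the chain rule and \eqref{eq:F},
$$
\int_\tau^t\big[\partial_zR(\gamma,p)-\partial_zR(\gamma,\tilde p)\big]d\tau'=\Big[\partial_zF(\gamma(\tau'),\tau')\Big]_\tau^t-\int_\tau^t\partial_z^2F(\gamma,\tau')\,\dot\gamma\,d\tau'=O(M(t)).
$$
Gronwall's inequality gives $|\gamma-\tilde\gamma|+|\dot\gamma-\dot{\tilde\gamma}|\le C\big(M(t)+|y-\tilde y|\big)$ on $[0,t]$. Hence \eqref{eq:paths} yields
\begin{equation}\label{eq:second}
F(y,t)-F(\tilde y,t)\ge-CtM(t)\big(M(t)+|y-\tilde y|\big).
\end{equation}

\step5 Suppose that $P_1(t)=M(t)>0$, and choose $y=z_+(t)$ and $\tilde y=\tilde z_-(t)$. If $y>\tilde y$, then \eqref{eq:slope} bounds the left side of \eqref{eq:second} above by $-G_0M(t)(y-\tilde y)$. In all cases, we conclude for small $t$ that
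$$
z_+(t)\le\tilde z_-(t)+CM(t).
$$
By Lemma~\ref{lem:mono}, $2p_1\le z_++\zeta(z_+)$ and $2\tilde p_1\ge\tilde z_-+\zeta(\tilde z_-)$. The function $z+\zeta(z)$ is increasing and Lipschitz. Therefore $p_1(t)-\tilde p_1(t)\le CM(t)$.

The case $P_1(t)=-M(t)$ follows by exchanging the two solutions. Where $|P_1|<M$, the Lipschitz function $M$ is locally constant. Hence $M'\le CM$ almost everywhere. Since $M(0)=0$, we obtain $M=0$.
\end{proof}

\subsection{Arrival at equilibrium}

\begin{proof}[Proof of Proposition~\ref{prop:HJ}{\rm(iv)}]
Since $\bar I\subset I_*$, we have $\Tex=\infty$. All constants below are independent of $V_0$.

\step1 A straight path from a point of $\cN(t-1)$ shows that $V\le C$ for $t\ge1$. Let $N$ be a large integer. Since the total variation of $e$ is bounded, there is an interval $[t_1,t_1+N]\subset[1,CN^2]$ on which $e$ varies by at most $1/N$. Constant paths give $\int_{t_1}^{t_1+N}g(z,\tau)\,d\tau\le C$. Hence
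$$
g\le C/N\qquad\text{on }\bar I\times[t_1,t_1+N].
$$
Taking $z=b$ gives $(b-z_+)^2\le C/N$. For large $N$, this implies $z_+>0$, so $t_1\ge T_0$. Taking $z=a$ then gives $(z_--a)^2\le C/N$.

\step2 Put $t=t_1+N$ and suppose that $z_+(t)<b$. Let $\gamma$ be an optimal path on $[t-1,t]$ ending at $z_+(t)$. By \eqref{eq:back},
\begin{equation}\label{eq:smallkin}
\int_{t-1}^t\dot\gamma^2\,d\tau\le C/N .
\end{equation}
Thus $\gamma$ stays in a small neighborhood of $b$, where $\partial_zg\ge c>0$. Replacing $\gamma$ by its running maximum does not increase the action. Hence $\max\gamma\in\cN(t)$, and so $\gamma\le z_+(t)<b$. The path therefore lies in the interior and satisfies
$$
\ddot\gamma=-2\partial_zg\le-2c,\qquad\dot\gamma(t)=0 .
$$
This gives $\int_{t-1}^t\dot\gamma^2\,d\tau\ge4c^2/3$, which contradicts \eqref{eq:smallkin} once $N$ is fixed large enough. Thus $z_+(t)=b$, and similarly $z_-(t)=a$. By Lemma~\ref{lem:mono}, $\cN=\{a,b\}$ at all later times. We may take $T_*=CN^2$.
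\end{proof}

\end{document}
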